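\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Parity of branch vertices and log-concavity of independence polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The independence polynomial of a tree is now known to be unimodal, but it need not be log-concave. We identify a configuration that is present in every failure: three vertices of degree at least three, lying on a path, with both consecutive distances odd. In particular, subdividing each edge of any tree once gives a log-concave independence polynomial. A converse determines exactly which trees stay log-concave when arbitrary paths are attached at their leaves and branch vertices. The one-vertex case is the theorem of Li, Li, Yang and Zhang on spiders. We also obtain a common extension of that theorem and Hamidoune's theorem on claw-free graphs. Finally, there is an absolute constant $L$ such that every graph acquires a log-concave independence polynomial when its edges are replaced by paths of even lengths at least $L$. The proofs use Schur-positivity in two variables.

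\section{Introduction}

Let $i_k$ be the number of independent sets of size $k$ in a graph $G$. The \emph{independence polynomial} of Gutman and Harary \cite{GH} is
\[
I_G(t)=i_0+i_1t+\cdots+i_{\alpha}t^{\alpha},
\]
where $\alpha$ is the independence number of $G$. It is \emph{log-concave} if $i_k^2\ge i_{k-1}i_{k+1}$ for all $k$, and this implies that it is unimodal.

Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} asked whether $I_T(t)$ is unimodal for every tree $T$. In 2026, Fang, Lu, Nevo, Yao and Zheng \cite{FLNYZ} proved this for large forests. Computer-assisted proofs for all forests were then given by Zhang and Li and by Li, Vallier and Zhang; see \cite{LVZ}.

Log-concavity is less well understood. Levit and Mandrescu \cite{LM} conjectured it for all forests, but there are counterexamples \cite{KL,Gal}. For large forests it holds at the indices $k\le 17\alpha/25$ \cite{FLNYZ,Lev1}. At all indices, it is known for claw-free graphs \cite{Ham,CS}, for well-covered forests \cite{Lev2}, and for various constructions, such as the replacement of every edge of a graph by a suitable gadget \cite{BH,LT}. The work closest to ours is that of Li, Li, Yang and Zhang \cite{LLYZ}, who used chromatic symmetric functions to treat spiders and pineapple graphs.

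In this paper we ask what a tree must contain for log-concavity to fail. A \emph{branch vertex} is a vertex of degree at least $3$. Three vertices $w_1,w_0,w_2$ of a tree form an \emph{odd triple} if $w_0$ lies on the path from $w_1$ to $w_2$ and is at odd distance from both.

\begin{thm}\label{thm-tree}
If no three branch vertices of a tree $T$ form an odd triple, then $I_T(t)$ is log-concave.
\end{thm}

A spider has one branch vertex. Theorem \ref{thm-tree} allows any number of them, of any degrees. For example, it applies to every tree after each edge is subdivided once. The hypothesis is best possible in the following sense.

\begin{thm}\label{thm-class}
Let $T$ be a tree, and let $B\subseteq V(T)$ contain every vertex whose degree is not $2$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] Every tree obtained from $T$ by attaching pendant paths, in any number and of any lengths, at vertices of $B$ has a log-concave independence polynomial.
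\item[\textup{(ii)}] $B$ contains no odd triple.
\end{itemize}
\end{thm}

The same parity condition works in graphs with cycles. Call a rooted tree \emph{even} if every vertex at odd distance from the root has degree at most $2$. A vertex is \emph{simplicial} if its neighbors form a clique.

\begin{thm}\label{thm-claw}
Let $U$ be an independent set of simplicial vertices in a claw-free graph $H$. Form $G$ by identifying each vertex of $U$ with the root of its own even rooted tree. Then $I_G(t)$ is log-concave.
\end{thm}

The case $U=\emptyset$ is Hamidoune's theorem \cite{Ham}. Attaching one spider to a complete graph gives the pineapple graphs of \cite{LLYZ}.

\begin{thm}\label{thm-long}
There is an absolute constant $L$ with the following property. Let $G$ be a bipartite graph of girth at least $L$ whose branch vertices lie in one color class and are pairwise at distance at least $L$. Then $I_G(t)$ is log-concave.
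\end{thm}

Thus we may start with any graph, replace its edges by paths of even lengths at least $L$, and attach arbitrary pendant paths at the original vertices. By Theorem \ref{thm-class}, the condition on the color class cannot be dropped, however large $L$ is. These results suggest the following statement.

\begin{conj}
Every bipartite graph whose branch vertices lie in one color class has a log-concave independence polynomial.
\end{conj}

Theorems \ref{thm-tree} and \ref{thm-long} prove it for forests and for long subdivisions. We have not proved it in general.

Section \ref{sec-schur} establishes the Schur-positivity inequalities behind Theorems \ref{thm-tree} and \ref{thm-claw}. Section \ref{sec-lc} proves the four theorems.

\section{Schur-positivity in two variables}\label{sec-schur}

Following Stanley \cite{Sta} and Li, Li, Yang and Zhang \cite{LLYZ}, we study
\[
Y_G=I_G(x)I_G(y)=\sum_{(I,J)}x^{|I|}y^{|J|},
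\]
where $(I,J)$ runs over ordered pairs of independent sets of $G$. Let $\Lambda$ be the ring of real symmetric Laurent polynomials in $x,y$. Put
\[
u=1/x,\qquad v=1/y,\qquad q=uv,\qquad \chi=u+v,\qquad p_k=u^k+v^k.
\]
Let $h_k=u^k+u^{k-1}v+\cdots+v^k$ for $k\ge0$, and $h_k=0$ for $k<0$. The elements $q^jh_k$ with $j\in\mathbb Z$ and $k\ge0$ form a basis of $\Lambda$. Write $f\succeq f'$ if $f-f'$ has nonnegative coefficients in this basis.

The Schur function $s_{(a,b)}(x,y)$ equals $q^{-a}h_{a-b}$, so $Y_G\succeq0$ is the 2-Schur-positivity of \cite{LLYZ}. As observed there, the coefficient of $s_{(k,k)}$ in $Y_G$ is $i_k^2-i_{k-1}i_{k+1}$. Hence \emph{$Y_G\succeq0$ implies that $I_G(t)$ is log-concave}.

We shall repeatedly use the identities
\begin{equation}\label{eq-basic}
h_ih_j=h_{i+j}+qh_{i-1}h_{j-1}\quad(i,j\ge0),\qquad p_d=h_d-qh_{d-2}\quad(d\ge1).
\end{equation}
They show that products of elements $\succeq0$ are $\succeq0$, and that
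\begin{equation}\label{eq-basic2}
h_ih_j\succeq h_{i+j}+qh_{i+j-2}\quad(i,j\ge1),\qquad \chi^d+p_d\succeq0\quad(d\ge0).
\end{equation}

Rooted trees will be encoded by \emph{pairs} $\pi=(a,g)$, where $a\in\Lambda$ and $g=\sum_d g^{(d)}\xi^d\in\Lambda[\xi]$. Pairs are added and multiplied componentwise. Put $\one=(1,1)$ and $Z=(1,0)$, and define the $\Lambda$-linear map
\[
\sigma(a,g)=\bigl((1+\chi)a+g(u)+g(v),\ \xi a+g\bigr).
\]
The \emph{admissible} pairs are defined recursively. The pair $Z$ is admissible. If $\pi$ is admissible, then $\sigma(\pi)$ is called a \emph{leg}, and every nonempty product of legs is admissible. An admissible pair has $g^{(0)}=0$. For such $g$ we set
\[
H_j=\sum_{d\ge1}g^{(d)}h_{d-j},\qquad A=\sum_{d\ge2}g^{(d)}h_{d-1},\qquad N=\sum_{d\ge2}g^{(d)}h_d,\qquad M=H_0,\qquad \Gamma=H_2.
\]
We write $H_j(g)$, $A(g)$, and so on, when $g$ needs to be named. The symbols $A_i,N_i,M_i,\Gamma_i$ refer to a pair $\pi_i=(a_i,g_i)$. By \eqref{eq-basic},
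\begin{equation}\label{eq-rel}
M=\chi g^{(1)}+N,\qquad \chi A=N+q\Gamma,\qquad g(u)+g(v)=M-q\Gamma.
\end{equation}

\begin{lem}\label{lem-two}
Suppose that $g_i^{(0)}=0$, that all $g_i^{(d)}\succeq0$, and that $a_i\succeq A_i$, for $i=1,2$. Then
$\chi a_1a_2\succeq q(a_1\Gamma_2+a_2\Gamma_1)$.
\end{lem}

\begin{proof}
Put $r_i=a_i-A_i$. For $d,e\ge2$, \eqref{eq-basic} gives
\[
\chi h_{d-1}h_{e-1}-q(h_{d-1}h_{e-2}+h_{d-2}h_{e-1})=h_{d+e-1}.
\]
Together with \eqref{eq-rel}, this shows that the difference of the two sides is
\[
\chi r_1r_2+r_1N_2+r_2N_1+\sum_{d,e\ge2}g_1^{(d)}g_2^{(e)}h_{d+e-1}\succeq0.\qedhere
\]
\end{proof}

The next proposition is the main tool. Its proof shortens two legs simultaneously. This was suggested by the injection for spiders in \cite{LLYZ}, where a second leg records the length of the first.

\begin{prop}\label{prop-key}
If $(a,g)$ is admissible, then all $g^{(d)}\succeq0$, and
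\[
\textup{(a)}\ a\succeq A+q\Gamma,\qquad \textup{(b)}\ a\succeq M,\qquad \textup{(c)}\ a\succeq A+\chi g^{(1)},\qquad \textup{(d)}\ a\succeq qH_3.
\]
\end{prop}

\begin{proof}
We use induction on the number of applications of $\sigma$. The case of $Z$ is trivial. Positivity of the $g^{(d)}$ is preserved by products, and by $\sigma$ because (a) gives $a\succeq0$.

\textbf{Step 1: one leg.}
Let $(a',g')=\sigma(a,g)$. Then $A$, $N$, $\Gamma$ and $H_3$ are unchanged, and $M(g')=M+\chi a$. Put $r=a-A+g^{(1)}\succeq0$. By \eqref{eq-rel},
\begin{equation}\label{eq-D}
D:=a'-a=\chi a+M-q\Gamma=\chi r+2N,\qquad H_1(g')=r+2A.
\end{equation}
Thus $a'\succeq a$, which gives (a) and (d). Also $a'=(a-q\Gamma)+M(g')\succeq A+M(g')$, which gives (b) and (c).

\textbf{Step 2: products.}
Let $(a,g)=\pi_1\pi_2$, where each $\pi_i$ is a nonempty product of legs. Then $a\succeq M_1M_2\succeq M$, which is (b). By \eqref{eq-basic2},
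\begin{equation}\label{eq-H3}
a=A_1a_2+(a_1-A_1)a_2\succeq A_1M_2+\chi g_1^{(1)}A_2\succeq qH_3(g_1g_2),
\end{equation}
which is (d). Since $g^{(1)}=0$, (c) will follow from (a).

If there are at least three legs, choose $\pi_1$ to contain at least two of them. Then $g_1^{(1)}=0$, and hence $a\succeq(A_1+q\Gamma_1)M_2\succeq A+q\Gamma$.

\textbf{Step 3: inequality (a) for two legs.}
Let the legs be $(a_i',g_i')=\sigma(a_i,g_i)$, and put $D_i=a_i'-a_i$. We have
\[
A(g_1'g_2')=A(g_1g_2)+a_1M_2+a_2M_1+\chi a_1a_2.
\]
Expanding $(a_1+D_1)(a_2+D_2)$ and using the first expression in \eqref{eq-D}, we find
\[
a_1'a_2'-A(g_1'g_2')=\bigl[a_1a_2-A(g_1g_2)\bigr]+\bigl[\chi a_1a_2-q(a_1\Gamma_2+a_2\Gamma_1)\bigr]+D_1D_2.
\]
The first bracket is $\succeq0$ by induction, since either $g_1g_2=0$ or $(a_1a_2,g_1g_2)$ is admissible. The second is $\succeq0$ by Lemma \ref{lem-two}.

By \eqref{eq-D} we can write $D_i=\sum_{d\ge1}c_{i,d}h_d$ and $H_1(g_i')=\sum_{d\ge1}c_{i,d}h_{d-1}$ with the same $c_{i,d}\succeq0$. Therefore \eqref{eq-basic} gives
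\[
D_1D_2\succeq qH_1(g_1')H_1(g_2')\succeq q\Gamma(g_1'g_2'),
\]
and (a) follows.
\end{proof}

Let $\mathcal K$ be the set of finite sums $\sum c_i\pi_i$, where $c_i\succeq0$ and each $\pi_i$ is admissible or equal to $\one$. It is closed under products. It is also closed under $\sigma$, because $\sigma(\one)=\sigma(Z)+\one+Z$.

For a pair $\pi=(a,g)$ put $f=a+xg(u)$ and $\bar f=a+yg(v)$. Define a linear form and two symmetric bilinear forms by
\[
R(\pi)=f+\bar f-a,\qquad
\Phi(\pi_1,\pi_2)=yf_1f_2+x\bar f_1\bar f_2,\qquad
\Psi(\pi_1,\pi_2)=f_1\bar f_2+\bar f_1f_2-a_1a_2.
\]

\begin{prop}\label{prop-forms}
The forms $R$, $\Phi$ and $\Psi$ are $\succeq0$ on $\mathcal K$.
\end{prop}

\begin{proof}
First take admissible pairs. Proposition \ref{prop-key}(d) gives
\[
R(\pi)=a+\sum_dg^{(d)}p_{d-1}=a+g^{(1)}+H_1-qH_3\succeq g^{(1)}+H_1.
\]
Since $p_0=2$, and $h_{d-1}h_{e-1}\succeq p_{d+e-2}$ for $d+e\ge3$, it follows that
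\[
\Psi(\pi_1,\pi_2)=R(\pi_1)R(\pi_2)-\sum_{d,e\ge1}g_1^{(d)}g_2^{(e)}p_{d+e-2}\succeq0.
\]
Next,
\[
q\Phi(\pi_1,\pi_2)=\bigl[\chi a_1a_2-q(a_1\Gamma_2+a_2\Gamma_1)\bigr]+\bigl[a_1M_2+a_2M_1-qH_3(g_1g_2)\bigr]+H_1(g_1g_2).
\]
The brackets are $\succeq0$ by Lemma \ref{lem-two} and by the last inequality of \eqref{eq-H3}, respectively.

It remains to treat $\one$. We have $R(\one)=1+x+y$ and $\Phi(\one,Z)=x+y+2xy$. The identities
\[
\Psi(\one,\pi)=R(\pi)+\Phi(\pi,Z),\qquad \Phi(\one,\pi)=\Phi(\pi,Z)+xy\bigl(R(\pi)+a\bigr),
\]
valid for every pair $\pi=(a,g)$, finish the proof.
\end{proof}

\section{Log-concavity of independence polynomials}\label{sec-lc}

The first subsection applies Proposition \ref{prop-forms} to trees and claw-free graphs. The second constructs failures of log-concavity. The third treats long subdivisions by a separate induction.

\subsection{Trees and claw-free graphs}

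For a tree $T$ with root $r$, put $P=I_{T-r}$ and $Q=I_{T-N[r]}$, where $N[r]$ is the closed neighborhood of $r$. Then $I_T(t)=P(t)+tQ(t)$.

\begin{lem}\label{lem-even}
Let $T$ be an even rooted tree. There is a pair $\pi_T=(a,g)\in\mathcal K$ with $a=P(x)P(y)$ and $g(u)=Q(x)P(y)$. Moreover, $b:=Q(x)Q(y)\succeq0$ and $Y_T\succeq0$.
\end{lem}

\begin{proof}
We use induction on $|V(T)|$. For a single vertex take $\pi_T=\one$. If $\deg r\ge2$, then $T$ is obtained by identifying the roots of two smaller even rooted trees, and we multiply their pairs.

Suppose that $r$ has a single neighbor $e$. If $e$ is a leaf, then $P=1+t$ and $Q=1$, and we take $\pi_T=\one+xy\,\sigma(Z)$. Otherwise $T'=T-r-e$, rooted at the other neighbor of $e$, is even. Let $P'$ be its polynomial $P$. Then $P=I_{T'}+tP'$ and $Q=I_{T'}$, and multiplying out shows that we can take
\[
\pi_T=Y_{T'}\one+xy\,\sigma(\pi_{T'}).
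\]

Finally, $T-N[r]$ is a disjoint union of smaller even rooted trees, so $b\succeq0$. By symmetry $g(v)=P(x)Q(y)$, and so $Y_T=R(\pi_T)+xy\,b\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tree}]
Properly color $T$ with $1$ and $2$, and let $B_i$ be the set of branch vertices of color $i$. If one of these sets is empty, then $T$ is even for a suitable root, and Lemma \ref{lem-even} applies. Otherwise let $C_i$ be the smallest subtree containing $B_i$.

We claim that $C_1$ and $C_2$ are disjoint. If not, take a vertex $w$ of degree at most $1$ in the tree $C_1\cap C_2$. Were $w$ not a branch vertex, it would have exactly two edges, both lying in each $C_i$. So we may assume $w\in B_1$. As $w\in C_2\setminus B_2$, it lies between two vertices of $B_2$. This is an odd triple, and the claim follows.

Let $r_1r_2$ be the first edge of the shortest path from $C_1$ to $C_2$. The vertex $r_1$ either lies in $B_1$ or has two edges in $C_1$. In both cases it is a branch vertex outside $C_2$, so it has color $1$. Deleting $r_1r_2$ leaves trees $T_i\supseteq C_i$, and $T_i$ is even with root $r_i$. In the notation of Lemma \ref{lem-even}, $I_T=P_1P_2+t(Q_1P_2+P_1Q_2)$. Hence
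\[
Y_T=\Psi(\pi_{T_1},\pi_{T_2})+xy(a_1b_2+a_2b_1)\succeq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-claw}]
As in \cite{LLYZ}, we group the pairs $(I,J)$ by multiplicities, but only on $H-U$. Fix, for each vertex of $H-U$, the number of the sets $I,J$ that contain it, and assume that some pair has these multiplicities. We show that such pairs contribute an element $\succeq0$ to $Y_G$.

A vertex of multiplicity $2$ contributes a factor $xy$. The neighborhood in $H$ of a root $r\in U$ is a clique of $H-U$, so its total multiplicity is at most $2$. If the total is $2$, then $r\notin I\cup J$, and the tree at $r$ contributes its factor $a\succeq0$.

Let $H'$ be the subgraph induced by the remaining roots and the vertices of multiplicity $1$ in $H-U$. The roots have degree at most $1$ in $H'$. So $H'$ is bipartite and claw-free, and its components are paths and even cycles. They contribute independent factors, as follows.
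\begin{itemize}
\item A component without roots gives $2$ or $x+y$, times a power of $xy$.
\item An isolated root carrying a tree $T$ gives $Y_T$.
\item A path with $m\ge1$ inner vertices between two roots, with pairs $\pi_1$ and $\pi_2$, gives $(xy)^{\lfloor m/2\rfloor}$ times $\Phi(\pi_1,\pi_2)$ if $m$ is odd, and times $\Psi(\pi_1,\pi_2)+a_1a_2$ if $m$ is even.
\item A path with one root and $m\ge1$ other vertices gives the same expressions with $\pi_2=Z$.
\end{itemize}
Each factor is $\succeq0$ by Proposition \ref{prop-forms} and Lemma \ref{lem-even}.
\end{proof}

\subsection{Odd triples and failure of log-concavity}

The construction below uses many pendant paths with two vertices, as do the counterexamples in \cite{KL,Gal}, together with one long path.

\begin{proof}[Proof of Theorem \ref{thm-class}]
The branch vertices of a tree in (i) lie in $B$. So (ii) implies (i) by Theorem \ref{thm-tree}.

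Conversely, let $w_1,w_0,w_2\in B$ be an odd triple. Let $\Pi$ be the path from $w_1$ to $w_2$, and let $2s+1$ be its number of vertices. Process the vertices of $T-\Pi$ in order of increasing distance from $\Pi$. Match each unmatched vertex to a neighbor farther from $\Pi$. If there is none, the vertex is a leaf and lies in $B$, and we match it to a new pendant leaf. In the resulting tree $T'$, the forest $T'-\Pi$ has a perfect matching, say with $j$ edges. Put $C=2^{|V(T')|}$.

Attach $m$ \emph{short} paths, with two vertices each, at $w_1$, and $m$ more at $w_2$. Attach one \emph{long} path with $2\ell-1$ vertices at $w_0$. Partition the new tree into $T'-\Pi$, $\Pi$ and the attached paths. The color class of $w_1$ is a maximum independent set in every part, so
\[
\alpha=j+(s+1)+2m+\ell.
\]

An independent set of size $\alpha-1$ falls short of the maximum by one in exactly one part. It cannot miss both $w_1$ and $w_2$. Indeed, it would then contain $s$ of the $2s-1$ inner vertices of $\Pi$, including $w_0$, and would also fall short on the long path.

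If it misses exactly one of $w_1,w_2$, it is maximum on all attached paths, which allows at most $C2^m$ sets. If it contains both, there are at most $C\bigl(1+2m+\binom{\ell+1}2\bigr)$ choices, since the long path has one independent set of size $\ell$ and $\binom{\ell+1}2$ of size $\ell-1$. Thus
\[
i_{\alpha-1}\le C(2^m+1+2m+\ell^2).
\]

Now take the color class of $w_0$ in $T'$, which has $j+s$ vertices. Add one vertex from each short path, and any of the $\ell$ maximum independent sets of the long path without its first vertex. This shows that $i_{\alpha-2}\ge4^m\ell$.

With $m=2k$ and $\ell=2^k$, we get $i_{\alpha-1}^2=O(16^k)$ and $i_\alpha i_{\alpha-2}\ge32^k$. So (i) fails for large $k$.
\end{proof}

\subsection{Long even subdivisions of arbitrary graphs}

A \emph{frame} is a bipartite graph whose two classes are called \emph{nodes} and \emph{links}, and in which every link has degree at most $2$. For a frame $F$ with link set $E$, put
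\[
W(F)=q^{|E|}\sum_{(I,J):\ E\subseteq I\cup J}x^{|I|}y^{|J|}.
\]
A link has weight $1$, $u$ or $v$ according as it lies in both sets, only in $J$, or only in $I$. The graph $G$ of Theorem \ref{thm-long} is a frame, say with nodes $V$ and links $E$, and
\begin{equation}\label{eq-YW}
Y_G=\sum_{E'\subseteq E}(xy)^{|E'|}\,W(G[V\cup E']).
\end{equation}

A frame is \emph{reduced} if all nodes have degree at least $2$. A link is \emph{free} if its degree is at most $1$. In a reduced frame, the \emph{thread} of a free link $e_1$ is the longest path $e_1,z_1,e_2,\dots,z_{n-1},e_n$ whose nodes have degree $2$. Either $e_n$ has a further neighbor $z_n$, which is a branch node, or the thread \emph{ends freely}. Let $F_i$ be obtained by deleting $e_1,\dots,e_i$ and their neighbors, with $F_0=F$. The remaining nodes keep their degrees.

For a set $B$ of free links, let $\mathcal S(B)$ be the family of node sets $S$ such that each node of $S$ is joined to $B$ by a path whose nodes lie in $S$. Let $E(S)$ consist of $B$ and the links adjacent to $S$, and let $F/S$ be obtained by deleting $E(S)$ and its neighbors. Put $d(S)=|E(S)|-|S|$, and let $k(S)$ be the number of branch nodes in $S$. In a reduced frame, counting the edges at $S$ gives $2|S|+k(S)\le2|E(S)|-|B|$, that is,
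\begin{equation}\label{eq-kd}
k(S)\le2d(S)-|B|.
\end{equation}

Fix a thread and write $W_i=W(F_i)$. For $1\le i\le n$ we have
\begin{equation}\label{eq-thread}
W_{i-1}=W_i+\chi(W_i+\cdots+W_n)+\Sigma.
\end{equation}
Here $\Sigma=0$ if the thread ends freely. Otherwise
\[
\Sigma=\sum_{S\in\mathcal S(B)}p_{d(S)}W(F_n/S),
\]
computed in $F_n$, where $B$ is the set of links at $z_n$ other than $e_n$.

To see this, note that the pairs with $e_i\in I\cap J$ give $W_i$. For any other pair, follow the thread from $e_i$. If $z_j$ is the first node outside $I\cup J$, we get $\chi W_j$, and a free end counts as $j=n$. In the remaining pairs, let $S$ be the set of nodes of $F_n$ in the component of $e_i$ in the graph induced by $I\cup J$. That component has weight $u^{d(S)}$ or $v^{d(S)}$, and the pair is unconstrained on $F_n/S$.

The plan is to replace \eqref{eq-thread} by a lower bound without negative terms, which can then be iterated through any graph.

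\begin{proof}[Proof of Theorem \ref{thm-long}]
\textbf{Step 1: choosing the constants.}
Put $\mu_1=1$ and $\tau_1=1/3$. For $i\ge2$ put
\[
\mu_i=\frac{i+3}3,\qquad \tau_i=\frac9{(i+3)^3}+\frac1{50\,i^{3/2}}.
\]
Comparison with integrals gives $\sum_i\tau_i\le\frac13+\frac29+\frac1{25}<\frac35$. Let $c_i=1-\sum_{j<i}\tau_j$ and $m_i=c_1+\cdots+c_i$. Then $c_i\ge\frac25$, $m_1=\mu_1$ and $m_2=\mu_2$. It follows that $\mu_i\le m_i\le i$ and $m_i-\mu_i\ge(i-2)/15$. Hence
\[
\lambda_n:=\frac14\sum_{i\le n}(m_i-\mu_i)\ge\frac{(n-1)(n-2)}{120}.
\]
We also have $\tau_i\mu_i^3\ge\frac13$ and $\tau_i\mu_i\ge1/(150\sqrt i)$.

Consider the polynomials $\omega_i=\tau_i+\mu_i\chi$ and $\theta=\frac15+\nu\chi$ in $\chi$. We choose $\nu>0$ so that, for all indices $a,b,c$,
\begin{itemize}
\item[(A)] $[\chi]\,\theta^j\omega_a\ge1$ for $0\le j\le2$;
\item[(B)] $\kappa\kappa'\ge\frac23$, where $\kappa=[\chi^2]\,\theta^j\omega_a\omega_b$ and $\kappa'=[\chi]\,\theta^j\omega_a\omega_b$, for $0\le j\le2$;
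\item[(C)] $[\chi^2]\,\theta^j\omega_a\omega_b\omega_c\ge1$ for $1\le j\le4$.
\end{itemize}
For $j=0$, (A) is clear, and (B) follows from $\kappa\kappa'\ge2(\tau_a\mu_a^3\tau_b\mu_b^3)^{1/2}$. For $j\ge1$, let $\ell$ be the largest index involved. Whatever $\nu$ is, we have
\begin{equation}\label{eq-kappa}
\kappa\ge\frac{\ell}{75},\qquad \kappa'\ge\frac1{3750\sqrt\ell}.
\end{equation}
The coefficient in (A) is at least $\ell/75$, and that in (C) is at least $5^{-4}\sqrt\ell/450$. So the three conditions hold for all $\nu$ once $\ell$ is large. In the finitely many other cases, the quantities tend to infinity with $\nu$. Thus a suitable $\nu$ exists.

Next choose $n_0\ge2$ so that, for all $n\ge n_0$ and all $\kappa,\kappa'$ as in (B),
\begin{itemize}
\item[(D)] $\lambda_n\ge\nu$ and $\frac15\kappa+(\lambda_n-\nu)\kappa'\ge n$.
\end{itemize}
This is possible by \eqref{eq-kappa}. The first summand suffices when $\ell\ge375n$. Otherwise, for large $n$, the second is at least a positive constant times $n^{3/2}$.

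Call a frame \emph{sparse} if every cycle, and every path between two distinct branch nodes, has at least $2n_0$ links. Vertex deletion preserves this property. Call a free link \emph{good} if its thread ends freely or has at least $n_0$ links. We prove the following for sparse frames $F$, by induction on the number of vertices.
\begin{itemize}
\item[(I)] If $F$ is reduced and a thread with $n$ links ends at a branch node, then $W(F)\succeq\frac14W_n$.
\item[(II)] If $F$ is reduced, then the thread of a good link satisfies $W(F)\succeq\sum_{i=1}^n\omega_iW_i+\theta W_n$, where the last term is omitted if the thread ends freely.
\item[(III)] $W(F)\succeq0$.
\end{itemize}
By \eqref{eq-YW}, (III) proves the theorem with $L=4n_0$. The empty frame has $W=1$.

\textbf{Step 2: iterating (II).}
Let $F'$ be a reduced sparse frame smaller than $F$, and let $B$ be a set of good links of $F'$. We claim that
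\begin{equation}\label{eq-iter}
W(F')\succeq\sum_{S\in\mathcal S(B)}w_S\,W(F'/S),
\end{equation}
where $w_S$ is a product of $\theta^{k(S)}$ and $d(S)$ factors of the form $\omega_i$.

This is trivial if $B=\emptyset$. Otherwise apply (II) to some $e_1\in B$, and sort the sets $S$ by how they meet its thread.
\begin{itemize}
\item Suppose that $z_i$ is the first node outside $S$, a free end counting as $i=n$. These sets correspond to the members of $\mathcal S(B\cap F'_i)$ in $F_i'$, with $d$ lowered by one and $k$ unchanged.
\item Suppose that $S$ contains $z_1,\dots,z_n$. These sets correspond to the members of $\mathcal S(B')$ in $F_n'$, where $B'$ consists of $B\cap F_n'$ and the other links at $z_n$. Now $k$ is lowered by one and $d$ is unchanged.
\end{itemize}
Both correspondences preserve $F'/S$. The surviving links of $B$ stay good, since their threads are unchanged or end freely. The new links at $z_n$ are good by sparsity. So \eqref{eq-iter} follows by induction on the size of $F'$.

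Now suppose that $|B|\ge2$, and write $d=d(S)$. By \eqref{eq-kd}, $d\ge1$ and $k(S)\le2d-2$. If $d\ge2$, split $w_S$ into $d-2$ products as in (A) and one as in (B). This gives
\begin{equation}\label{eq-wS}
w_S\succeq\kappa\chi^d+\kappa'\chi^{d-1},
\end{equation}
with $\kappa,\kappa'$ as in (B). If $d\ge3$ and $k(S)\ge1$, we may instead use $d-3$ products as in (A) and one as in (C). This gives
\begin{equation}\label{eq-wS2}
w_S\succeq\chi^{d-1}.
\end{equation}

\textbf{Step 3: proving (I).}
Solving \eqref{eq-thread} by induction on $n$ gives
\[
W(F)-\tfrac14W_n=\sum_{j\ge0}\chi^j(\gamma_jW_n+\beta_j\Sigma),
\]
where $\beta_j=\binom{n+j}{2j+1}$, $\gamma_0=\frac34$, and $\gamma_j=\binom{n+j}{2j}$ for $j\ge1$. We have $\gamma_j\gamma_{j+1}\ge\frac38\beta_j^2$. This is clear for $j=0$ and for $j\ge n$, while for $1\le j<n$,
\[
\frac{\gamma_j\gamma_{j+1}}{\beta_j^2}=\frac{(2j+1)(n+j+1)}{(2j+2)(n-j)}\ge\frac34.
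\]

Apply \eqref{eq-iter} to $F_n$ and the other links at $z_n$. Since $W(F_n/S)\succeq0$ by induction, it suffices to show that $\sum_j\chi^j(\gamma_jw_S+\beta_jp_d)\succeq0$ for every $S$. This is clear if $d=1$. If $d\ge2$, then (B) gives
\[
\kappa\gamma_j+\kappa'\gamma_{j+1}\ge2\sqrt{\kappa\kappa'\gamma_j\gamma_{j+1}}\ge\beta_j.
\]
By \eqref{eq-wS} and \eqref{eq-basic2}, the sum is therefore $\succeq\sum_j\beta_j\chi^j(\chi^d+p_d)\succeq0$.

\textbf{Step 4: proving (II).}
Multiply \eqref{eq-thread} by $c_i$ and sum over $i$. This gives
\[
W(F)-\sum_{i=1}^n\omega_iW_i=c_{n+1}W_n+\chi\sum_{i=1}^n(m_i-\mu_i)W_i+m_n\Sigma.
\]
If the thread ends freely, the right side is $\succeq0$ by induction. Otherwise $n\ge n_0$, and $W_i\succeq\frac14W_n$ for all $i$ by (I). After subtracting $\theta W_n$, the right side is still
\[
\succeq\bigl(\tfrac15+(\lambda_n-\nu)\chi\bigr)W_n+m_n\Sigma.
\]
Apply \eqref{eq-iter} again. The coefficient of $W(F_n/S)$ is clearly $\succeq0$ if $d=1$. If $d\ge2$, then \eqref{eq-wS} and (D) show that it is $\succeq n\chi^d+m_np_d\succeq0$.

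\textbf{Step 5: proving (III).}
An isolated node contributes a factor $(1+x)(1+y)\succeq0$, so assume that there is none.

Suppose that a node $z$ has a single neighbor $e$, and put $F'=F-z-e$. The pairs with $z\notin I\cup J$ give $W(F-z)$. If $e$ has no other neighbor, the remaining pairs give $2W(F')$. If $e$ has another neighbor $z'$, they give $(2+x+y)W(F'-z')$ when $z'$ is isolated in $F'$, and $W(F')+W(F'-z')$ otherwise. All of these are $\succeq0$ by induction.

We may therefore assume that $F$ is reduced. If it has a free link, then (I) or (II) gives $W(F)\succeq0$.

Otherwise all links have degree $2$. By sparsity, there is a node $z$ of degree $2$ whose two links are good in $F-z$. Indeed, take any node of a component that is a cycle, or a middle node of a chain of degree-$2$ vertices between two branch nodes, possibly equal. Let $B$ consist of these two links. Sorting the pairs by the component of $z$, and then using \eqref{eq-iter}, we get
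\begin{align*}
W(F)&=W(F-z)+\sum_{S\in\mathcal S(B)}p_{d(S)-1}W\bigl((F-z)/S\bigr)\\
&\succeq\sum_{S\in\mathcal S(B)}\bigl(w_S+p_{d(S)-1}\bigr)W\bigl((F-z)/S\bigr).
\end{align*}
If $d(S)\le2$, then $p_{d(S)-1}\succeq0$. If $d(S)\ge3$, then $S$ contains a branch node, because $|B|=2$. In that case $w_S+p_{d(S)-1}\succeq0$ by \eqref{eq-wS2} and \eqref{eq-basic2}. Hence $W(F)\succeq0$, and the induction is complete.
\end{proof}

\end{document}
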